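\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\Sab{S_{a,b}}

\begin{document}

\begin{center}
{\large \bf Reflection, Polynomial Reduction and Super Congruences}

\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hou, Mu and Zeilberger proved that, for a hypergeometric term with a certain symmetry, even powers reduce to even powers and odd powers reduce to odd powers. We give a short proof. A reflection maps the difference space to itself, so one may reduce without regard to parity and then delete the terms of the wrong parity. We also derive their two families of super congruences directly, with explicit integer coefficients and without assuming the initial cases.
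\end{abstract}

\section{Introduction}

Two of the super congruences proposed by van Hamme \cite{vH} concern the case $m=1$ of the sums
\begin{equation}\label{sums}
S_m^{(r)}=\sum_{k=0}^{\frac{p-1}{2}}(-1)^{rk}(4k+1)^m\left(\frac{(1/2)_k}{k!}\right)^r,\qquad r=3,4,
\end{equation}
where $p\ge5$ is a prime and $(a)_k=a(a+1)\cdots(a+k-1)$. Following the work of Mortenson \cite{Mor} and Zudilin \cite{Zud} modulo $p^3$, Sun \cite{Sun} and Long \cite{Long} obtained, respectively,
\begin{equation}\label{base}
S_1^{(3)}\equiv(-1)^{\frac{p-1}{2}}p+p^3E_{p-3}
\quad\mbox{and}\quad
S_1^{(4)}\equiv p \pmod{p^4}.
\end{equation}
Here the Euler numbers $E_\ell$ are given by $1/\cosh x=\sum_{\ell\ge0}E_\ell x^\ell/\ell!$. Guo \cite{Guo} and Liu \cite{Liu} conjectured extensions to all odd $m$.

Hou, Mu and Zeilberger \cite{HMZ} passed from $m=1$ to all odd $m$ by polynomial reduction, that is, by lowering the degree of a polynomial modulo those polynomials whose product with a given hypergeometric term telescopes (see also Chen, Huang, Kauers and Li \cite{Chen}). Their main theorem \cite[Theorem 3.2]{HMZ} and its companion \cite[Theorem 4.2]{HMZ} say that for a symmetric term the reduction respects parity. Wang and Zhong \cite{WZ} unified the two theorems and extended them to holonomic sequences, and Panraksa \cite{Pan} studied the cubic case in detail. All of these proofs build the parity into the reduction. They choose a special family of centred polynomials, determine the degree and the parity of each image, and preserve the parity from one step to the next.

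Our idea is to treat the symmetry as a property of the difference space rather than of the reduction. One substitution shows that this space contains the even part and the odd part of each of its elements. It then suffices to divide in the ordinary way and take the even or odd part of the result. No special polynomials, no theory of degeneration and no parity cases are needed. The entire proof of the main theorem consists of Lemma~\ref{refl} and the paragraph following Theorem~\ref{main}.

The closest earlier idea is due to van Hoeij \cite[Section 5]{vHo}. To speed up creative telescoping for terms such as $\binom nk^s$, he lets $k\mapsto n-k$ act on the quotient by the summable terms and splits that quotient into eigenspaces. This is in turn related to the symmetrizing of Paule \cite{Paule}. Lemma~\ref{refl} applies the same principle to the polynomials of \cite{HMZ}; its substitution is the one made in \cite{HMZ,WZ} for the centred polynomials only.

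For the sums \eqref{sums} we also carry out the reduction in closed form. The telescoping identities involved are known. For $r=3$ we use the WZ pair of Ekhad and Zeilberger \cite{EZ}, from which Zudilin \cite{Zud} and Sun \cite{Sun} treated $m=1$, and for $r=4$ a pair of the kind used by Wang \cite{Wang}. We combine them with a Newton expansion, similar to one that Guo and Zeng \cite{GZ} used for Ap\'ery numbers. A single first order recurrence then gives both \eqref{base} and its extension to all odd $m$. In this way we avoid the integral versions of the reduction \cite[Theorems 3.3 and 4.3, Lemma 4.4]{HMZ}, which we do not reprove. The formula for $r=4$ exhibits the integrality conjectured at the end of \cite{HMZ}. We claim no priority for that fact, since Guo \cite{GuoB,GuoC} has proved the conjectures of \cite{Guo} for both sums by $q$-series methods.

Section 2 contains the reflection lemma. In Section 3 we prove the main theorem and the congruences for $r=3$. Section 4 treats the companion theorem and the congruences for $r=4$.

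\section{The Difference Space and Its Reflection}

Let $K$ be a field of characteristic different from $2$, and let $\mathbb N=\{0,1,2,\ldots\}$. For nonzero $a(k),b(k)\in K[k]$, define a linear map $L$ on $K[k]$ by
\[
(Lx)(k)=a(k)x(k+1)-b(k-1)x(k).
\]
As in \cite{HMZ}, its image $\Sab$ is called the {\it difference space}, and $[f]$ denotes the class of $f$ in $K[k]/\Sab$. The name comes from the identity
\[
(Lx)(k)\,t_k=\Delta_k\big(b(k-1)x(k)t_k\big),
\]
which holds when $t_{k+1}/t_k=a(k)/b(k)$ and $\Delta_k$ is the forward difference.

Given $\gamma\in K$, put $k^*=-2\gamma-k$, so that $k^*+\gamma=-(k+\gamma)$. The {\it even part} and the {\it odd part} of $f\in K[k]$ are $\frac12\big(f(k)\pm f(k^*)\big)$. They collect the even and the odd powers in the expansion of $f$ in powers of $k+\gamma$.

\begin{lem}\label{refl}
Suppose that, for some $\alpha,\beta\in K$ and some choice of the two signs,
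\[
a(k)=\pm b(k+\alpha),\qquad b(\beta+k)=\pm b(\beta-k),
\]
and let $\gamma=-\beta+\frac{\alpha-1}{2}$. Then $\Sab$ contains the even part and the odd part of each of its elements.
\end{lem}
\pf
The hypotheses give $a(k^*)=\pm b(2\beta+1-k)=\varepsilon\, b(k-1)$ with $\varepsilon=\pm1$. Replacing $k$ by $k^*$ gives $b(k^*-1)=\varepsilon\, a(k)$. For $x\in K[k]$, set $y(k)=x(k^*+1)$. Then $y(k+1)=x(k^*)$, and so
\[
(Lx)(k^*)=\varepsilon\, b(k-1)y(k)-\varepsilon\, a(k)y(k+1)=-\varepsilon\,(Ly)(k).
\]
Thus $f(k)\in\Sab$ implies $f(k^*)\in\Sab$, and hence $\frac12\big(f(k)\pm f(k^*)\big)\in\Sab$. \qed

\section{The case $a(k)=-b(k+\alpha)$}

The following is the main theorem of \cite{HMZ}.

\begin{theo}\label{main}
Let $a(k),b(k)\in K[k]$ have degree $r$ and satisfy
\[
a(k)=-b(k+\alpha),\qquad b(\beta+k)=\pm b(\beta-k)
\]
with $\alpha,\beta\in K$. Put $\gamma=-\beta+\frac{\alpha-1}{2}$. Then for every $m\in\mathbb N$,
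\[
[(k+\gamma)^m]\in\big\langle\,[(k+\gamma)^i]\colon 0\le i<r,\ i\equiv m \ ({\rm mod}\ 2)\,\big\rangle .
\]
\end{theo}
\pf
If $b(k)$ has leading coefficient $c$, then $L(k^s)$ has leading term $-2c\,k^{r+s}$. So $\Sab$ contains a polynomial of each degree $\ge r$, and by cancelling leading terms we find $h_0,\ldots,h_{r-1}\in K$ with
\[
(k+\gamma)^m-\sum_{0\le i<r}h_i\,(k+\gamma)^i\in\Sab .
\]
By Lemma~\ref{refl}, this remains true when the terms with $i\not\equiv m\pmod 2$ are deleted. \qed

\begin{ex}\rm
Take $a(k)=-(k+\frac12)^3$ and $b(k)=(k+1)^3$, so that $\gamma=\frac14$. With $z=4k+1$, the polynomial $x(k)=-128k$ gives
\[
Lx=z^4+z^3+9z^2+3z+2 .
\]
This polynomial has no symmetry, but Lemma~\ref{refl} splits it into the two relations $[z^4]=-9[z^2]-2[1]$ and $[z^3]=-3[z]$.
\end{ex}

We turn to the sums \eqref{sums}; nothing above depends on what follows. Let $r\in\{3,4\}$ and
\[
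t_k=(-1)^{rk}\left(\frac{(1/2)_k}{k!}\right)^r=\binom{-1/2}{k}^r .
\]
Here $k^*=-\frac12-k$ and $t_{k+1}/t_k=(k^*)^r/(k+1)^r$. To reduce the odd powers of $4k+1$ explicitly, we use the reflection invariant polynomials
\[
P_j(k)=(-k)_j\,(-k^*)_j=(-16)^{-j}\prod_{i=0}^{j-1}\big((4k+1)^2-(4i+1)^2\big).
\]
Define integers $N_{\mu,j}$ by the expansion
\[
X^\mu=\sum_{j=0}^{\mu}N_{\mu,j}\prod_{i=0}^{j-1}\big(X-(4i+1)^2\big).
\]
Equivalently, $N_{0,0}=1$ and $N_{\mu+1,j}=N_{\mu,j-1}+(4j+1)^2N_{\mu,j}$, where $N_{\mu,j}=0$ unless $0\le j\le\mu$. For a prime $p=2n+1\ge5$ and $m=2\mu+1$ we then have
\begin{equation}\label{newton}
S_m^{(r)}=\sum_{j=0}^{\mu}(-16)^jN_{\mu,j}M_j,
\qquad\mbox{where}\quad
M_j=\sum_{k=0}^{n}(4k+1)P_j(k)\,t_k .
\end{equation}
Congruences are taken in the ring of rational numbers with denominator prime to $p$. We shall use the classical fact
\begin{equation}\label{harm}
\sum_{i=1}^n\frac1{i^2}\equiv\sum_{i=1}^n i^2=\frac{n(n+1)p}{6}\equiv0\pmod p,
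\end{equation}
in which both sums run over the nonzero quadratic residues.

\begin{lem}\label{rec}
For all $j\in\mathbb N$ we have, modulo $p^4$,
\begin{align}
M_{j+1}&\equiv\left(j+\tfrac12\right)^2M_j-\tfrac14\,p^3\,j!\,(1/2)_j &&\mbox{if } r=3,\label{rec3}\\
(j+1)M_{j+1}&\equiv\left(j+\tfrac12\right)^3M_j &&\mbox{if } r=4.\label{rec4}
\end{align}
Moreover, in both cases,
\begin{equation}\label{last}
M_n\equiv p\,\frac{n!^3\,t_n}{(1/2)_n}\pmod{p^4}.
\end{equation}
\end{lem}
\pf
Let $G(k)=k^{r-1}(j-k)P_j(k)t_k=k^{r-1}(-k)_{j+1}(k+\frac12)_j\,t_k$. The second expression shows that
\begin{equation}\label{shift}
G(k+1)=(k^*)^{r-1}(j-k^*)P_j(k)t_k .
\end{equation}
Since $k+k^*=-\frac12$, it follows that $\Delta_kG(k)$ equals $(k-k^*)P_j(k)t_k$ times
\[
\tfrac14+\tfrac j2-kk^*\quad(r=3),\qquad (j+1)kk^*-\tfrac j4-\tfrac18\quad(r=4).
\]
Now $2(k-k^*)=4k+1$ and $P_{j+1}=(j^2+\frac j2+kk^*)P_j$. Hence
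\[
2\Delta_kG(k)=(4k+1)t_k\cdot
\begin{cases}
(j+\frac12)^2P_j(k)-P_{j+1}(k), & r=3,\\[3pt]
(j+1)P_{j+1}(k)-(j+\frac12)^3P_j(k), & r=4.
\end{cases}
\]
Sum over $0\le k\le n$. We have $G(0)=0$, and \eqref{shift} with $n^*=-p/2$ gives
\[
G(n+1)=-(-p/2)^r\,(1+p/2)_j\,(-n)_j\,t_n .
\]
As $n\equiv-\frac12\pmod p$, we have $t_n\equiv1$ and $(1+p/2)_j(-n)_j\equiv j!\,(1/2)_j\pmod p$. This proves \eqref{rec3} and \eqref{rec4}.

Only the term $k=n$ contributes to $M_n$, so
\[
M_n=(4n+1)(-1)^n\,n!\,\left(n+\tfrac12\right)_n t_n=\frac{2(-1)^n(1/2)_p}{n!^2}\cdot\frac{n!^3\,t_n}{(1/2)_n}.
\]
Pairing the factors $\frac p2\pm i$ of $(1/2)_p$ and using \eqref{harm}, we get
\[
\frac{2(-1)^n(1/2)_p}{n!^2}=p\prod_{i=1}^n\left(1-\frac{p^2}{4i^2}\right)\equiv p\pmod{p^4},
\]
which proves \eqref{last}. \qed

\medskip
We can now give an explicit form of \cite[Theorem 3.4]{HMZ}. Define $e_j$ by
\[
e_0=0,\qquad e_{j+1}=\left(j+\tfrac12\right)^2e_j+\tfrac14\,j!\,(1/2)_j .
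\]
By induction, $16^je_j$ is an integer.

\begin{theo}\label{cubic}
For $m=2\mu+1$ with $\mu\in\mathbb N$, define the integers
\[
a_m=\sum_{j=0}^{\mu}(-16)^jN_{\mu,j}\,(1/2)_j^2,\qquad
c_m=-\sum_{j=0}^{\mu}(-16)^jN_{\mu,j}\,e_j .
\]
Then for every prime $p\ge5$,
\[
S_m^{(3)}\equiv a_m\left((-1)^{\frac{p-1}{2}}p+p^3E_{p-3}\right)+p^3c_m\pmod{p^4}.
\]
\end{theo}
\pf
Iterating \eqref{rec3} gives $M_j\equiv(1/2)_j^2M_0-p^3e_j\pmod{p^4}$ for all $j$. By \eqref{newton},
\[
S_m^{(3)}\equiv a_mM_0+p^3c_m\pmod{p^4}.
\]
To find $M_0$, take $j=n$. By \eqref{last} we have $M_n\equiv(-1)^np\,(1/2)_n^2$, and $(1/2)_n$ is prime to $p$. Therefore
\[
M_0\equiv(-1)^np+p^3\frac{e_n}{(1/2)_n^2}\pmod{p^4}.
\]
The recurrence for $e_j$, the congruence $(1/2)_j/j!\equiv(-1)^j\binom nj$ and the substitution $j=n-i$ give
\[
\frac{e_n}{(1/2)_n^2}=\sum_{j=0}^{n-1}\frac{j!}{(2j+1)^2(1/2)_j}\equiv\frac{(-1)^n}{4}F_n\pmod p,
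\qquad F_n=\sum_{i=1}^n\frac{(-1)^i}{i^2\binom ni}.
\]
It remains to show that $F_n\equiv4(-1)^nE_{p-3}\pmod p$.

The evaluation of $F_n$ is well known; we include it for completeness. For $1\le i<\nu$,
\[
\frac1{i^2}\left(\frac1{\binom\nu i}-\frac1{\binom{\nu-1}i}\right)=-\frac1{\nu^2}\left(\frac1{\binom{\nu-1}i}+\frac1{\binom{\nu-1}{i-1}}\right).
\]
Multiplying by $(-1)^i$ and summing over $i$, we obtain $F_\nu-F_{\nu-1}=(1+2(-1)^\nu)/\nu^2$. The Euler polynomials $E_\ell(x)\in\mathbb Z[\frac12][x]$ satisfy $E_\ell(x)+E_\ell(x+1)=2x^\ell$ and $E_\ell(\frac12)=2^{-\ell}E_\ell$, and $E_\ell(0)=0$ for even $\ell>0$. So by \eqref{harm},
\[
F_n\equiv2\sum_{i=0}^n(-1)^ii^{p-3}=(-1)^nE_{p-3}(n+1)\equiv(-1)^nE_{p-3}\left(\tfrac12\right)\equiv4(-1)^nE_{p-3}\pmod p,
\]
as required. \qed

\medskip
\noindent{\it Remark 1.} For $m=1,3,5,7$ the formulas give $(a_m,c_m)=(1,0)$, $(-3,4)$, $(41,-72)$, $(-1595,2908)$, in agreement with the values in \cite{Pan}.

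\section{The case $a(k)=b(k+\alpha)$}

Lemma~\ref{refl} covers this case as well, so \cite[Theorem 4.2]{HMZ} needs only a different leading term. In positive characteristic, the condition on $\alpha$ below refers to the image of $\mathbb N$ in $K$.

\begin{theo}\label{comp}
Let $a(k),b(k)\in K[k]$ have degree $r$ and satisfy
\[
a(k)=b(k+\alpha),\qquad b(\beta+k)=\pm b(\beta-k)
\]
with $\alpha,\beta\in K$ and $-(\alpha+1)r\notin\mathbb N$. Put $\gamma=-\beta+\frac{\alpha-1}{2}$. Then for every $m\in\mathbb N$,
\[
[(k+\gamma)^m]\in\big\langle\,[(k+\gamma)^i]\colon 0\le i<r-1,\ i\equiv m\ ({\rm mod}\ 2)\,\big\rangle .
\]
\end{theo}
\pf
Let $c$ be the leading coefficient of $b(k)$. In $L(k^s)=b(k+\alpha)(k+1)^s-b(k-1)k^s$ the terms of degree $r+s$ cancel, and the coefficient of $k^{r+s-1}$ is $c\,(s+(\alpha+1)r)\ne0$. So $\Sab$ contains a polynomial of each degree $\ge r-1$, and
\[
(k+\gamma)^m-\sum_{0\le i<r-1}h_i\,(k+\gamma)^i\in\Sab
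\]
for some $h_i\in K$. By Lemma~\ref{refl}, we may delete the terms with $i\not\equiv m\pmod2$. \qed

\medskip
\noindent{\it Remark 2.} Since Lemma~\ref{refl} involves no degrees, it also applies in the excluded case. Suppose that $K$ has characteristic $0$, that $r\ge1$ and that $m_0=-(\alpha+1)r\in\mathbb N$. The only degree $\ge r-1$ that can be missing from $\Sab$ is $r-1+m_0$. The same proof gives Theorem~\ref{comp} with the one further exponent $i=r-1+m_0$ allowed when it has the parity of $m$.

\medskip
Finally, we give an explicit form of \cite[Theorem 4.5]{HMZ}.

\begin{theo}\label{quartic}
For $m=2\mu+1$ with $\mu\in\mathbb N$, define the integer
\[
b_m=\sum_{j=0}^{\mu}(-1)^jN_{\mu,j}\binom{2j}{j}\big((2j-1)!!\big)^2,
\]
where $(-1)!!=1$. Then for every prime $p\ge5$ with $p>\mu$,
\[
S_m^{(4)}\equiv b_m\,p\pmod{p^4}.
\]
\end{theo}
\pf
Iterating \eqref{rec4} gives
\[
M_j\equiv\frac{(1/2)_j^3}{j!}\,M_0\pmod{p^4},\qquad 0\le j<p .
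\]
By \eqref{last}, $M_n\equiv p\,(1/2)_n^3/n!$, so the case $j=n$ yields $M_0\equiv p\pmod{p^4}$. Now substitute into \eqref{newton} and use $16^j(1/2)_j^3/j!=\binom{2j}{j}\big((2j-1)!!\big)^2$. \qed

\medskip
\noindent{\it Remark 3.} In \cite[Theorem 4.5]{HMZ} the coefficient of $p$ is a rational number with denominator dividing $\mu!$. It is congruent to $b_m$ modulo all large primes and hence equals $b_m$. It is therefore an integer, as conjectured in \cite{HMZ}. The restriction $p\ge5$, which is omitted there, is necessary: for $p=3$ we have $S_1^{(4)}-3=-27/16$.

\begin{ex}\rm
We have $b_1=1$, $b_3=-1$, $b_5=3$ and $b_7=-23$. For $m=11$, the numbers $N_{5,j}$ are $1$, $406901$, $771034$, $55962$, $565$, $1$. They give $b_{11}=-10515$, the value found by reduction in \cite[Section 4]{HMZ}.
\end{ex}

\end{document}
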